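\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\pL}{p_{\mathrm L}}
\newcommand{\kk}{{\mathbf k}}
\newcommand\df\textbf

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newenvironment{remark}{\begin{trivlist}\item[\hskip\labelsep{\bfseries Remark.}]}{\end{trivlist}}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}

\begin{document}
\title{The critical probability of Lipschitz percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Site percolation on $\Z^d$ contains an open Lipschitz surface whenever
$p\ge 1-1/[2e(d-1)]$, and the constant $2e$ is best possible. We find the
first two terms in the expansion of $1-\pL$ as $d\to\infty$, where $\pL$ is
the critical probability. We also bound the tail of the height of the lowest
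surface, with an exponent that is asymptotically exact.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$ and $p\in(0,1)$, and write throughout
$$n=d-1,\qquad q=1-p.$$
Each site of $\Z^d=\Z^n\times\Z$ is \df{open} with probability $p$ and
\df{closed} with probability $q$, independently of the others. We use $\P_p$
and $\E_p$ for probability and expectation, and $\|\cdot\|$ for the $1$-norm.
A function $F:\Z^n\to\{1,2,\dots\}$ is \df{Lipschitz} if $|F(x)-F(y)|\le1$
whenever $\|x-y\|=1$, and \df{open} if all the sites $(x,F(x))$ are open. If
there is an open Lipschitz function, then there is a lowest one.

\begin{thm}\label{main}
Let $d\ge2$ and $q\le 1/(2en)$. Almost surely there is an open Lipschitz
function, and the lowest such function $F$ has the following properties.
\begin{enumerate}
\item The law of $F$ is invariant under the isometries of $\Z^n$, and ergodic
under each non-zero translation.
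\item There exists $A=A(p,d)<\infty$ such that
$$\P_p(F(0)>k)\le A\nu^k,\qquad k\ge0,$$
where $\nu$ is the least positive root of $\nu=qe^{2n\nu}$. This root satisfies
$\nu\le eq\le 1/(2n)$.
\end{enumerate}
\end{thm}

Let $\pL=\pL(d)$ be the critical probability, so that an open Lipschitz
function exists a.s.\ if $p>\pL$, and a.s.\ does not exist if $p<\pL$. Our main
result shows that the constant $2e$ above cannot be reduced, and identifies
the next term.

\begin{thm}\label{asymp}
As $d\to\infty$,
$$1-\pL=\frac1{2en}+\frac{2+\sinh 1}{4en^2}+O\bigl(n^{-13/6}(\log n)^5\bigr).$$
In particular, $1-\pL\sim 1/(2ed)$.
\end{thm}

The exponent in Theorem \ref{main}(ii) is also asymptotically the right one.

\begin{thm}\label{tail}
Fix $\theta\in(0,1)$, let $q=\theta/(2en)$, and let $F$ and $\nu$ be as in
Theorem \ref{main}. As $d\to\infty$,
$$\liminf_{k\to\infty}\P_p(F(0)>k)^{1/k}=(1-o(1))\nu.$$
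\end{thm}

We do not claim that the error term of Theorem \ref{asymp} is optimal, and we
do not decide whether a surface exists when $p=\pL$.

Earlier work is reviewed in Section \ref{bkg}. Section \ref{sec:chains}
introduces the chains of closed sites that obstruct a surface, and Section
\ref{sec:first} bounds their probabilities from above. The matching lower
bound is the subject of Section \ref{sec:principal}. Theorems \ref{main} and
\ref{asymp} are deduced in Section \ref{sec:pf}, and Theorem \ref{tail} in
Section \ref{sec:tail}.

\section{Background and method}\label{bkg}

Lipschitz percolation was introduced by Dirr, Dondl, Grimmett, Holroyd and
Scheutzow \cite{DDGHS}, who obtained the conclusions of Theorem \ref{main} for
$q<(2d)^{-2}$, with $2dq$ in place of $\nu$. Grimmett and Holroyd \cite{GH}
proved that $F(0)$ has an exponential tail for all $p>\pL$, and that
\begin{equation}\label{old}
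\frac1{8n}\le 1-\pL\le\frac{1+o(1)}{2n}.
\end{equation}
Drewitz, Scheutzow and Wilke-Berenguer \cite{DSW} found the order of magnitude
of $1-\pL$ for surfaces above tilted planes; their lower bound for the
horizontal plane is that of \eqref{old}. To our knowledge, \eqref{old} has not
been improved for general $d$. By Theorem \ref{asymp}, neither of its constants
is the true one.

The lower bound in \eqref{old} comes from counting dual paths, which climb into
closed sites and descend diagonally. The order of the descents between two
climbs is irrelevant, so we record only the closed sites. This is close to the
branching random walk sketched in \cite[Section 6]{DDGHS}. There are about
$(2n)^k/k!$ ways to descend by $k$ units, and the standard first-moment
criterion for a branching random walk \cite{Big} suggests the threshold
$\max_t te^{-2nt}=1/(2en)$. The second term of Theorem \ref{asymp} accounts for
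two local redundancies: a horizontal move may be reversed within two steps, and
two closed sites may be joined through more than one intermediate site.

Most of the work is to show that no other redundancy matters at this order. We
use the tree-graph method of Aizenman and Newman \cite{AN}, together with a
barrier and a rotation argument of the kind used for the extremes of branching
random walks \cite{ABR,McD}. Comparisons with a tree have given sharp
high-dimensional asymptotics for oriented percolation \cite{CD} and for
$\rho$-percolation \cite{KS}. Our chains, in contrast, are not oriented.

\section{Chains}\label{sec:chains}

Write a site as $u=(x(u),h(u))\in\Z^n\times\Z$, and call $h(u)$ its
\df{height}. The \df{cone} of $u$ is
$$C(u)=\bigl\{v: h(v)+\|x(v)-x(u)\|\le h(u)+1\bigr\}.$$
For $z\in\Z^n$ let $\hat z=(z,1-\|z\|)$. A \df{walk} of length $k$, with
\df{steps} $z_1,\dots,z_k$, is a sequence of sites $u_0,\dots,u_k$ such that
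$u_i-u_{i-1}=\hat z_i$. It is \df{closed} if $u_0,\dots,u_{k-1}$ are closed. Two
vectors \df{clash} if they have strictly opposite signs in some coordinate. A
walk is \df{reduced} if $z_i$ and $z_j$ do not clash when $|i-j|\le2$. A
\df{chain} is a reduced walk whose sites are distinct.

Let $G$ be the smallest set that contains $G_0=\{u:h(u)\le1\}$ and contains the
cone of each of its closed sites. A closed walk that starts in $G$ ends in $G$.
From now on,
$$F(x):=\sup\{h:(x,h)\in G\}.$$
The following is a form of the duality of \cite{DDGHS,GH}.

\begin{lemma}\label{dual}
We have $G=\{(x,h):h\le F(x)\}$. Either $F\equiv\infty$ and there is no open
Lipschitz function, or $F$ is the lowest open Lipschitz function. If
$F(0)>k\ge1$, there is a closed chain from a site of height $1$ to a site
$(0,h)$ with $h>k$.
\end{lemma}

\begin{proof}
The set $G$ is a union of $G_0$ and cones. It is therefore the region on and
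below $F$, and $F$ is either Lipschitz or identically infinite. In the first
case $(x,F(x))$ is open, since its cone contains $(x,F(x)+1)$. The region on and
below any open Lipschitz function contains $G_0$ and the cones of its own closed
sites, and hence contains $G$. This proves the first two claims.

If $F(0)>k$, there is a sequence $u_0,\dots,u_j$ with $u_0\in G_0$, with
$u_{i-1}$ closed and $u_i\in C(u_{i-1})$ for $1\le i\le j$, and with
$u_j=(0,h)$ for some $h>k$. Choose one with $j$ least, and then with $h$
greatest. Its sites are distinct and $u_1\notin G_0$, so that $h(u_0)=1$. Also,
$u_{i'}\notin C(u_i)$ when $i'\ge i+2$.

Let $z_i=x(u_i)-x(u_{i-1})$. If $u_i$ lies strictly below $u_{i-1}+\hat z_i$,
then $i<j$, and $u_{i+1}\in C(u_{i-1})$ by the triangle inequality. This is
impossible, so the sequence is a walk. A clash makes the norm of a sum at least
$2$ less than the sum of the norms. Thus, if $z_i$ clashes with $z_{i+b}$ for
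some $b\in\{1,2\}$, then $u_{i+b}\in C(u_{i-1})$, which is again impossible.
\end{proof}

Let $\tau_k(v)$ be the probability that there is a closed chain of length $k$
from $0$ to $v$. For $t\in(0,1)$, put
$$a_k(t)=\sum_v\tau_k(v)t^{-h(v)}.$$
By Lemma \ref{dual} and translation-invariance,
\begin{equation}\label{height}
\P_p(F(0)>k)\le t^k\sum_{j\ge1}a_j(t),\qquad k\ge1.
\end{equation}
Let
$$\Phi(t)=\sum_{z\in\Z^n}t^{\|z\|}=\Bigl(\frac{1+t}{1-t}\Bigr)^n,
\qquad m(t)=\frac{q\Phi(t)}t.$$
The sum of $q^kt^{-h(u_k)}$ over all walks of length $k$ from $0$ equals
$m(t)^k$. We shall use the BK inequality \cite{BK}: the probability that several
events, each increasing in the set of closed sites and depending on finitely
many sites, occur on disjoint sets of sites is at most the product of their
probabilities. These two facts give
\begin{equation}\label{sub}
a_k(t)\le m(t)^k,\qquad a_{k+l}(t)\le a_k(t)a_l(t).
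\end{equation}

We need a rule for choosing between chains with the same ends. Order $\Z^n$
lexicographically, and order walks of a given length from $0$ lexicographically
by their sequences of steps. Say that $w$ lies \df{between} $0$ and $y$ if
$\|w\|+\|y-w\|=\|y\|$. The number of such $w$ is
$\prod_j(|y_j|+1)\le2^{\|y\|}$. For a reduced walk $\gamma=(u_0,\dots,u_k)$ and
$1\le i<k$, let
$$B_i(\gamma)=\bigl\{u_{i-1}+\hat w:\ w\text{ lies between $0$ and }z_i+z_{i+1},
\text{ and }w<z_i\bigr\},$$
and let $B(\gamma)=\bigcup_iB_i(\gamma)$. Each site of $B_i(\gamma)$ may replace
$u_i$ to give an earlier walk. Let $\bar\gamma$ be the reflection of $\gamma$
under $(x,h)\mapsto(-x,h)$. Since negation reverses the order of $\Z^n$,
\begin{equation}\label{reflect}
|B_i(\gamma)|+|B_i(\bar\gamma)|\le2^{\|z_i\|+\|z_{i+1}\|}-1.
\end{equation}

Finally, a walk is \df{generic} if its steps lie in $\{-1,0,1\}^n$ and have
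disjoint supports. A generic walk from $0$ satisfies $h(u_i)+\|x(u_i)\|=i$, so it
is a chain. For generic walks, \eqref{reflect} is an equality.

\section{First-moment estimates}\label{sec:first}

Our first estimate holds in every dimension.

\begin{lemma}\label{transfer}
Let $\rho>1$ and $t=t(\rho):=(\rho-1)/(\rho+\rho^{-2})$. Then
$a_k(t)\le2^n(q\rho^n/t)^k$ for all $k$.
\end{lemma}

\begin{proof}
Being reduced is a separate condition on each coordinate. Hence
$a_k(t)\le(q/t)^kb_k^n$, where $b_k$ is the sum of $t^{|y_1|+\dots+|y_k|}$ over
integer sequences in which no two entries within distance $2$ have strictly
opposite signs. Give a sequence state $1$ if its last entry is non-zero, state
$2$ if its last entry is zero and the previous one is non-zero, and state $0$
otherwise. With $\alpha=t/(1-t)=\rho^2(\rho-1)/(\rho^2+1)$, the transfer matrix is
$$Q=\begin{pmatrix}1&2\alpha&0\\0&\alpha&1\\1&\alpha&0\end{pmatrix},$$
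and $b_k$ is the sum of the top row of $Q^k$. The vector
$(2\rho^2,\ \rho^2+1,\ \rho^2+\rho)$ is a right eigenvector with eigenvalue $\rho$,
and its first entry is at most twice each of the others. Therefore
$b_k\le2\rho^k$.
\end{proof}

For the rest of this section and throughout the next, $n$ is large, and $c$,
$C$ denote positive absolute constants that may change from line to line. We fix
$$t=\frac1{2n},\qquad\theta=2enq,\qquad
\kappa=1+\frac{e^2-1}{4e}=1+\frac{\sinh1}2<2,$$
and drop the argument $t$ from $a_k$, $\Phi$ and $m$. Note that
$m=\theta(1+O(n^{-2}))$. Let $\pi$ be the probability measure
$\pi(z)=t^{\|z\|}/\Phi$ on $\Z^n$. Under $\pi$ the coordinates are independent,
each taking the value $y$ with probability $t^{|y|}(1-t)/(1+t)$.

\begin{lemma}\label{block}
There is an absolute constant $C_0>0$ such that, if $1\le\theta\le1+2/n$ and
$$\lambda:=\theta\exp\bigl(-\kappa/n+C_0n^{-4/3}\bigr),$$
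then $a_k\le C\lambda^k$ for all $k\ge0$.
\end{lemma}

\begin{proof}
Let $N=\lfloor n^{1/3}\rfloor$. We count each endpoint by the first closed chain
of length $N$ that reaches it. If this chain $\gamma$ is generic, then every site
of $B(\gamma)$ is open, since the corresponding replacement of a site of
$\gamma$ gives an earlier generic walk. Moreover, $h+\|x\|$ equals $i$ on
$B_i(\gamma)$, so these sets are disjoint from one another and from $\gamma$.
Writing $P$ and $E$ for probability and expectation when $\gamma$ has $N$
independent steps with law $\pi$, we obtain
\begin{equation}\label{aN}
a_N\le m^N\Bigl(P(\text{reduced})-
E\bigl[1_{\text{generic}}\,(1-p^{|B(\gamma)|})\bigr]\Bigr).
\end{equation}

The probability that a given coordinate is non-zero in exactly two steps, that
these are within distance $2$, and that its two values are $1$ and $-1$, is
$$2(2N-3)t^2\Bigl(\frac{1-t}{1+t}\Bigr)^N=\frac N{n^2}+O(n^{-2}).$$
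By independence of the coordinates, $P(\text{reduced})\le1-N/n+O(1/n)$.
Similarly,
$$P(\text{generic})=\Bigl[(1+2Nt)\Bigl(\frac{1-t}{1+t}\Bigr)^N\Bigr]^n
=1-O(N^2/n).$$

Given that $\gamma$ is generic, $K=\|z_i\|+\|z_{i+1}\|$ is binomial with
parameters $n$ and $2/(n+N)$. Thus $2^K$ has conditional mean $e^2+O(N/n)$, and
$4^K$ has conditional mean at most $e^6$. By symmetry and the equality in
\eqref{reflect}, $|B(\gamma)|$ has conditional mean $\frac12(e^2-1)N+O(1)$, and
its conditional second moment is $O(N^2)$. Since $1-p^b\ge qb-(qb)^2$ and
$N^3\le n$, the expectation in \eqref{aN} is at least $(\kappa-1)N/n-O(1/n)$.

It follows that $a_N\le\theta^N\exp(-\kappa N/n+O(1/n))$, which is at most
$\lambda^N$ for suitable $C_0$. Since $m/\lambda=1+O(1/n)$, we have
$a_k\le C\lambda^k$ for $k<N$. Now apply \eqref{sub}.
\end{proof}

\section{Principal estimate}\label{sec:principal}

In this section we set
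\begin{gather*}
T=\lfloor n^{4/3}\rfloor,\qquad H=\lceil n^{1/6}(\log n)^4\rceil,\\
M=\lceil n^{1/6}(\log n)^2\rceil,\qquad J=\lceil8\log_2n\rceil+1,
\end{gather*}
and we choose $q$ so that
\begin{equation}\label{theta}
\theta=e^{\kappa/n}(2n)^{H/T}=1+\frac\kappa n+O\bigl(n^{-7/6}(\log n)^5\bigr).
\end{equation}
Let $\Gamma$ be the set of chains $0=u_0,u_1,\dots,u_T$ such that $h(u_T)=H$
and, for all $i$,
\begin{gather}
h(u_i)\le iH/T,\label{barrier}\\
|x_j(u_i)|\le M,\qquad 1\le j\le J.\label{box}
\end{gather}

\begin{prop}\label{principal}
For large $n$, the set $\Gamma$ contains a closed chain with probability at
least $n^{-8}$.
\end{prop}

Let $Z$ be the number of distinct endpoints of closed chains in $\Gamma$. We
apply the second-moment method to $Z$, beginning with the easier half.

\begin{lemma}\label{second}
We have $\E_pZ^2\le CnT^2$.
\end{lemma}

\begin{proof}
Let $(u_i)$ and $(u'_i)$ be closed chains in $\Gamma$, ending at $v$ and $v'$.
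Let $w=u_j=u'_{j'}$ be the last site of the second that belongs to
$\{u_0,\dots,u_{T-1}\}$. Three events then occur disjointly: there is a closed
chain of length $j$ from $0$ to $w$; there is one of length $T-j$ from $w$ to $v$;
and there is a chain of length $T-j'$ from $w$ to $v'$ whose interior sites are
closed. The last has probability at most $q^{-1}\tau_{T-j'}(v'-w)$.

Apply the BK inequality, and sum over $v$ and $v'$ at height $H$. By Lemma
\ref{block} and \eqref{barrier},
\begin{align*}
\E_pZ^2&\le\frac Cq\sum_{j,j'\le T}\ \sum_{w:\,h(w)\le j'H/T}
\tau_j(w)\,\lambda^{2T-j-j'}\,t^{2H-2h(w)}\\
&\le\frac Cq\sum_{j,j'\le T}\bigl(\lambda^Tt^H\bigr)^{2-j'/T}.
\end{align*}
Finally, $1\le\lambda^Tt^H\le e^{C_0}$ by \eqref{theta}.
\end{proof}

To bound $\E_pZ$ from below, we give a condition under which a chain is likely
to be the first to reach its endpoint. Let $\gamma=(u_0,\dots,u_T)$ be a reduced
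walk. A \df{bridge} of type $(k,r)$, where $1\le k,r\le T$, consists of an index
$i$ and a reduced walk of length $r$ from $u_i$ to $u_{i+k}$.

Each step of a walk changes the parity of the sum of all $d$ coordinates, so
$k+r$ is even. Along a reduced walk of length at most $3$, the gain in height plus
the norm of the horizontal displacement equals the length. There are therefore no
bridges of type $(1,3)$ or $(3,1)$. A bridge of type $(1,1)$ is a step of
$\gamma$, and the first step of a bridge of type $(2,2)$ lies between $0$ and
$z_{i+1}+z_{i+2}$. All other bridges have $k+r\ge6$. Let $\beta(\gamma)$ be the
sum of $q^{r-1}$ over these other bridges.

\begin{lemma}\label{select}
Let $\gamma$ be a reduced walk of length $T$ from $0$ to height $H$, satisfying
\eqref{barrier}, \eqref{box} and $\beta(\gamma)\le\frac12$. Then
$\gamma\in\Gamma$. With probability at least $\frac12q^Tp^{|B(\gamma)|}$, it is
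the first closed chain of $\Gamma$ with its endpoint.
\end{lemma}

\begin{proof}
Since $\beta(\gamma)<1$, there is no bridge with $r=1$ and $k\ge2$. If $u_i=u_j$
with $i<j$, there would be such a bridge from $u_i$ to $u_{j+1}$ when $j<T$, and
from $u_{i-1}$ to $u_T$ when $j=T$ (in which case $i\ge1$, as $H>0$). Hence
$\gamma\in\Gamma$. If $u_j\in B_i(\gamma)$, there would be such a bridge from
$u_{i-1}$ to $u_j$ when $j>i$, and from $u_j$ to $u_{i+1}$ when $j<i$. Hence
$B(\gamma)$ is disjoint from $\gamma$.

Condition on the event that $\gamma$ is closed and $B(\gamma)$ is open. This has
probability $q^Tp^{|B(\gamma)|}$. Suppose an earlier closed chain of $\Gamma$ has
the same endpoint. Follow it from the site $u_i$ at which its steps first differ
from those of $\gamma$, until it next meets $\gamma$. Its sites are distinct, so
the meeting is at some $u_{i+k}$ with $k\ge1$. We obtain a bridge whose interior
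sites are distinct, closed, and not on $\gamma$. Its type is not $(1,1)$. Nor is it
$(2,2)$, for then its middle site would lie in $B_{i+1}(\gamma)$. The conditional
probability that such a bridge exists is at most $\beta(\gamma)\le\frac12$.
\end{proof}

We shall choose $\gamma$ at random, first the norms of its steps and then their
directions. Let $\ell=\log n/\sqrt{\log\log n}$. For a sequence
$\kk=(k_1,\dots,k_T)$ of non-negative integers, put $k_0=k_{-1}=0$ and
$$V(\kk)=\sum_{i=1}^T\Bigl(\frac{k_i(k_{i-1}+k_{i-2})}2+
\frac{2^{k_{i-1}+k_i}-1}{4e}\Bigr).$$
Call $\kk$ \df{regular} if:
\begin{itemize}
\item[(R1)] $\sum_{i\le j}(1-k_i)\le jH/T$ for all $j$, with equality for $j=T$;
\item[(R2)] $\bigl|\sum_{i\in I}k_i-|I|\bigr|\le\ell\sqrt{|I|}$ for every interval
$I\subseteq\{1,\dots,T\}$;
\item[(R3)] $V(\kk)\le\kappa T+n$.
\end{itemize}

\begin{lemma}\label{regular}
A sequence of $T$ independent Poisson variables with mean $1$ is regular with
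probability at least $cT^{-3/2}$.
\end{lemma}

\begin{proof}
Since $H=o(\sqrt T)$, the sum of the $k_i$ equals $T-H$ with probability at least
$cT^{-1/2}$. On this event some cyclic shift of $\kk$ satisfies (R1): start just
after a maximum of the partial sums of $1-k_i-H/T$. So (R1) has probability at
least $cT^{-3/2}$.

If $|I|=k$ and $\xi=\pm(\sum_{i\in I}k_i-k)/\sqrt k$, then for $\sigma>0$ the mean
of $e^{\sigma\xi}$ is
$$\exp\bigl\{k\bigl(e^{\pm\sigma/\sqrt k}-1\mp\sigma/\sqrt k\bigr)\bigr\}
\le\exp(e^\sigma).$$
Taking $\sigma=\log\ell$, we see that (R2) fails with probability at most
$2T^2(e/\ell)^\ell$. This is smaller than any power of $1/n$.

The terms of $V$ have means at most $\kappa$ and bounded eighth moments. Those
whose indices are congruent modulo $3$ are independent. Therefore the eighth
central moment of $V$ is $O(T^4)$, and (R3) fails with probability
$O(T^4/n^8)=O(T^{-2})$.
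\end{proof}

Fix a regular $\kk$, and note that $k_i\le\ell+1$. Let $\mu$ be the law of the
reduced walk from $0$ whose steps are chosen in turn, $z_i$ being uniform among
the vectors of norm $k_i$ that clash with neither $z_{i-1}$ nor $z_{i-2}$. Let
$W_i$ be the number of these vectors. The measure $\mu$ is invariant under
permutations and sign changes of the $n$ horizontal coordinates.

The number $S_k$ of vectors of norm $k$ satisfies
$$(2n)^k/k!\le S_k\le(2n+k)^k/k!.$$
The first inequality holds because
$\sum_kS_ks^k=\exp\{2n(s+s^3/3+\cdots)\}$, and the second because such a vector is
a multiset of $k$ signed unit vectors. At most $S_{k-1}$ of these vectors have a
prescribed strict sign in a prescribed coordinate. Thus
$W_i\ge S_{k_i}-(k_{i-1}+k_{i-2})S_{k_i-1}$, with $S_{-1}=0$, and so
\begin{equation}\label{W}
W_i\ge\frac{(2n)^{k_i}}{k_i!}
\exp\Bigl(-\frac{k_i(k_{i-1}+k_{i-2})}{2n}-\frac{C\ell^4}{n^2}\Bigr).
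\end{equation}
We also have
\begin{equation}\label{crude}
W_i\ge\tfrac12S_{k_i},\qquad 1/W_i\le2\,k_i!\,t^{k_i}.
\end{equation}

\begin{lemma}\label{typical}
Uniformly over regular $\kk$, the $\mu$-probability that $\gamma$ satisfies
\eqref{box} and $\beta(\gamma)\le\frac12$ tends to $1$ as $n\to\infty$.
\end{lemma}

\begin{proof}
We start with \eqref{box}. Fix $j$, and let $z_{i,j}$ be the $j$th coordinate of
$z_i$. By symmetry, its second moment is at most $(\ell+1)^2/n$. Its conditional
mean given the earlier steps is zero unless $z_{i-1,j}$ or $z_{i-2,j}$ is
non-zero, an event of probability at most $2(\ell+1)/n$. By \eqref{crude}, this
conditional mean never exceeds $2(\ell+1)/n$ in absolute value. Split $x_j(u_i)$
into a drift and a martingale. The inequalities of Markov and Doob give
$$\mu\Bigl(\max_i|x_j(u_i)|>M\Bigr)\le
\frac{8T(\ell+1)^2}{n^2M}+\frac{4T(\ell+1)^2}{nM^2}=o(1/J).$$

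It remains to show that the mean of $\beta(\gamma)$ tends to $0$. We use the
following count. If $l_1+\dots+l_b=S$, the number of sequences $(y_1,\dots,y_b)$
in $\Z^n$ with $\|y_a\|=l_a$ for each $a$, and with sum $x$, is at most
\begin{equation}\label{count}
\frac{(n+g)^g}{g!}\cdot\frac{S!}{l_1!\cdots l_b!},\qquad g=\frac{S-\|x\|}2,
\end{equation}
and is zero unless $g$ is a non-negative integer. Indeed, the signed unit vectors
that make up the $y_a$ are those of $x$ together with $g$ opposite pairs. There
are $\binom{n+g-1}g$ choices for the pairs, and at most $S!/\prod_al_a!$ ways to
distribute the unit vectors among the $y_a$.

Fix $i$, $k$, $r$ with $L:=k+r\ge6$ even, and let $\beta_{i,k,r}$ be the mean
contribution to $\beta(\gamma)$ of the bridges of type $(k,r)$ from $u_i$. Put
$$X=z_{i+1}+\dots+z_{i+k},\qquad K=k_{i+1}+\dots+k_{i+k}=k+\Delta,$$
so that $|\Delta|\le\ell\sqrt L$ by (R2). The steps of such a bridge have sum $X$
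and total norm $K'=r+\Delta$. We may assume $K'\ge0$.

\smallskip\noindent\emph{Case 1: $L\le(\log n)^6$.}
Apply \eqref{count}, with $x=0$, to the steps $z_{i+1},\dots,z_{i+k}$ followed by
the negatives of the steps of the bridge. Here $g=(K+K')/2=L/2+\Delta$. Using
\eqref{crude}, and summing over the norms of the steps of the bridge,
$$\beta_{i,k,r}\le q^{r-1}\,2^kt^K\,\frac{(n+g)^g}{g!}\,(2g)!\,\frac{r^{K'}}{K'!}.$$
Now $q\le t$ and $n+g\le1/t$. Since $K-g\le L$ and $K\le2g$,
$$\frac{(2g)!}{g!\,K'!}\le4^g\,\frac{K!}{g!}\le4^g(2g+1)^L.$$
Therefore
$$\beta_{i,k,r}\le t^{L/2-1}\cdot2^L(2L)^{2g}(2g+1)^L.$$
As $2g\le L+2\ell\sqrt L$, the logarithm of the product after the dot is
$O(L(\ell+\log\log n))=o(L\log n)$. Thus $\beta_{i,k,r}\le n^{1-0.45L}$, and the
total contribution of this case is $O(Tn^{-1.7})=o(1)$.

\smallskip\noindent\emph{Case 2: $L>(\log n)^6$.}
Let $Y$ be a sum of $r$ independent vectors with law $\pi$, independent of
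$\gamma$. Each sequence of $r$ steps with total norm $K'$ has probability
$t^{K'}\Phi^{-r}$. Since $m=1+O(1/n)$ and $L\le2T$,
\begin{equation}\label{long}
\beta_{i,k,r}\le q^{-1}m^rt^{-\Delta}P(X=Y)
\le\exp\bigl(C\sqrt L(\log n)^2\bigr)P(X=Y).
\end{equation}
We claim that
\begin{equation}\label{anti}
P(X=Y)\le\exp\bigl(-c\min\{L,n^{3/4}\}\bigr).
\end{equation}

Suppose first that $r\ge L/2$. One coordinate of $\pi$ has characteristic function
$[1+2t(1-\cos\alpha)/(1-t)^2]^{-1}$. This lies in $(0,1]$, and is at most
$(1+1/n)^{-1}$ when $\cos\alpha\le0$. By Fourier inversion, each coordinate of $Y$
takes any given value with probability at most
$$\tfrac12+\tfrac12(1+1/n)^{-r}\le1-\tfrac14\min\{r/n,1\}.$$
The $n$ coordinates are independent, and \eqref{anti} follows.

Suppose instead that $k\ge L/2$, and let $b=\min\{k,\lfloor n^{3/4}\rfloor\}$. The
last $b$ summands of $X$ have total norm $S\in[b/2,2b]$, by (R2). Condition on $Y$
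and on the earlier steps of $\gamma$. By \eqref{crude} and \eqref{count}, these $b$
summands have a prescribed sum with probability at most
$$\max_{g\le S/2}\ 2^bt^{S-g}\frac{S!}{g!}\le2^b(St)^{S/2}\le2^bn^{-b/16}\le e^{-b}.$$
This proves \eqref{anti}.

For $(\log n)^6<L\le2T$ we have $\sqrt L(\log n)^2=o(\min\{L,n^{3/4}\})$,
uniformly in $L$. By \eqref{long} and \eqref{anti}, the total contribution of
Case 2 is at most $T^3\exp(-c(\log n)^6)=o(1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{principal}]
Fix a regular $\kk$. Let $\mathcal G_\kk$ be the set of reduced walks from $0$
whose steps have norms $\kk$, and which satisfy \eqref{box} and
$\beta(\gamma)\le\frac12$. By (R1), Lemma \ref{select} applies to each of them. By
Lemma \ref{typical}, $\mu(\mathcal G_\kk)\ge\frac12$.

Both $\mathcal G_\kk$ and $\mu$ are invariant under $\gamma\mapsto\bar\gamma$, and
\eqref{reflect} gives
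$$\tfrac12\bigl(p^{|B(\gamma)|}+p^{|B(\bar\gamma)|}\bigr)\ge
\prod_{i=1}^{T-1}p^{(2^{k_i+k_{i+1}}-1)/2}.$$
We have $\mu(\gamma)=\prod_iW_i^{-1}$ and $-\log p=(1+O(1/n))/(2en)$. Hence, by
\eqref{W} and (R3),
\begin{align*}
\sum_{\gamma\in\mathcal G_\kk}p^{|B(\gamma)|}
&\ge c\exp\Bigl(-\bigl(1+O(1/n)\bigr)\frac{V(\kk)}n\Bigr)
\prod_{i=1}^T\frac{(2n)^{k_i}}{k_i!}\\
&\ge c\,e^{-\kappa T/n}(2n)^{T-H}\prod_{i=1}^T\frac1{k_i!}.
\end{align*}
Each endpoint counted by $Z$ has exactly one first closed chain, and
$q^Te^{-\kappa T/n}(2n)^{T-H}=e^{-T}$ by \eqref{theta}. Lemmas \ref{select} and
\ref{regular} now yield
$$\E_pZ\ge c\sum_{\kk\text{ regular}}\ \prod_{i=1}^T\frac{e^{-1}}{k_i!}
\ge cT^{-3/2}.$$
By Lemma \ref{second},
$$\P_p(Z>0)\ge\frac{(\E_pZ)^2}{\E_pZ^2}\ge\frac c{nT^5}\ge cn^{-23/3}.\qedhere$$
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{asymp}}\label{sec:pf}

\begin{proof}[Proof of Theorem \ref{main}]
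The function $se^{-2ns}$ increases from $0$ to $1/(2en)$ on $[0,1/(2n)]$. So the
root $\nu$ exists, $\nu\le1/(2n)$, and $\nu=qe^{2n\nu}\le eq$.

The function $\rho^{1/2}+\rho^{-5/2}$ is convex in $\log\rho$. It equals $2$ at
$\rho=1$, and is less than $2$ at $\rho=e$. Hence, in the notation of Lemma
\ref{transfer},
$$t(\rho)>\frac{\rho-1}{2\sqrt\rho}\ge\frac{\log\rho}2,\qquad1<\rho\le e.$$
In particular $t(e^{2\nu})>\nu$, so there exists $\rho\in(1,e^{2\nu})$ with
$t(\rho)=\nu$. For this $\rho$ we have $q\rho^n/\nu<1$, and $\sum_ja_j(\nu)<\infty$
by Lemma \ref{transfer}. Part (ii) follows from \eqref{height}. Thus $F$ is a.s.\
finite, and it is the lowest open Lipschitz function by Lemma \ref{dual}. Part (i)
holds because $F$ is an equivariant function of the columns $\{x\}\times\Z$, whose
configurations are independent and identically distributed.
\end{proof}

\begin{remark}
Optimizing over $\rho$ in Lemma \ref{transfer} gives the stronger bound
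$$1-\pL\ge\max_{\rho>1}\frac{\rho-1}{\rho^d+\rho^{d-3}},\qquad d\ge2.$$
For example, $\rho=5/3$ gives $\pL(3)\le67/76<0.882$, where \eqref{old} gives
$0.9375$. When $d=2$, the bound $\pL\le0.7491$, obtained in \cite{GH} by comparison
with oriented percolation, remains better than ours.
\end{remark}

\begin{proof}[Proof of Theorem \ref{asymp}]
Let $n$ be large. If $\theta=\exp(\kappa/n-2C_0n^{-4/3})$, then $\lambda<1$ in
Lemma \ref{block}, and $F$ is a.s.\ finite by \eqref{height}. Therefore
$$2en(1-\pL)\ge1+\kappa/n-O(n^{-4/3}).$$
It now suffices to show that $\P_p(F(0)=\infty)>0$ when $\theta$ is given by
\eqref{theta}, since this implies $2en(1-\pL)\le\theta$.

Let $D=2M+1$. We construct sites $v_0,v_1,\dots$ of $G$ with
$|x_1(v_s)-sD|\le M$, starting from $v_0=(0,1)\in\Z^n\times\Z$. Given $v_s$, define
a site $w_\sigma$ for each $\sigma\in\{0,1\}^{J-1}$ by changing the first
coordinate of $v_s$ to $(s+1)D$, adding $D\sigma$ to coordinates $2,\dots,J$, and
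lowering the height by $(J+1)D$. The horizontal distance moved is at most
$(J+1)D$, so $w_\sigma\in G$ by Lemma \ref{dual}. Call the stage a success if some
translate $w_\sigma+\Gamma$ contains a closed chain, and in that case let $v_{s+1}$
be the endpoint of one such chain, chosen by a fixed rule. Otherwise let
$v_{s+1}=w_{(0,\dots,0)}$.

By \eqref{box}, these $2^{J-1}$ translates of $\Gamma$ use disjoint sets of sites,
none of which was examined at an earlier stage. By Proposition \ref{principal},
each stage succeeds with conditional probability at least
$$1-(1-n^{-8})^{2^{J-1}}\ge1-e^{-1}>\tfrac12.$$
Since $JD=o(H)$, the law of large numbers gives
$$\liminf_{s\to\infty}\frac{h(v_s)}s\ge\frac H2-(J+1)D>0\qquad\text{a.s.}$$
Also, $\|x(v_s)\|\le s\bigl((J+1)D+T\bigr)$.

Now fix $n$. Since $F$ is Lipschitz or identically infinite, there are constants
$0<b<b'$ with the following property. With probability tending to $1$ as
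$s\to\infty$, we have $F\ge bs$ throughout some ball of radius $bs$ contained in
$[-b's,b's]^n$. Such a ball occupies a fraction of this box that is bounded away
from $0$. Taking expectations and using stationarity, we find that
$\P_p(F(0)\ge bs)$ is bounded away from $0$ as $s\to\infty$. Hence
$\P_p(F(0)=\infty)>0$.
\end{proof}

\section{The tail exponent}\label{sec:tail}

For Theorem \ref{tail} it is enough to use short generic chains, and the
second-moment calculation is simpler.

\begin{proof}[Proof of Theorem \ref{tail}]
The upper bound is Theorem \ref{main}(ii). For the lower bound, let $s=2n\nu$.
Since $se^{-s}=\theta/e$, the number $s\in(0,1)$ does not depend on $n$. Constants
may depend on $\theta$ in this proof. We redefine
$$T=\lfloor(\log n)^2\rfloor,\qquad H=\lfloor(1-s)T\rfloor,$$
and keep $\ell$ as before. Let $\Gamma'$ be the set of generic walks of length $T$
from $0$, lying in the hyperplane $x_1=0$, whose step norms $k_i$ satisfy (R1) and
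$\sum_{i\in I}k_i\le|I|+\ell\sqrt{|I|}$ for all intervals $I$. Let $Z'$ be the
number of its closed members.

Each allowed sequence of norms is realized by $(1-o(1))(2n)^{T-H}/\prod_ik_i!$
such walks, and $q^T(2n)^{T-H}=\nu^He^{-sT}s^{T-H}$. Thus $\E_pZ'$ equals
$(1-o(1))\nu^H$ times the probability that $T$ independent Poisson variables with
mean $s$ form an allowed sequence. The first two paragraphs of the proof of Lemma
\ref{regular} apply, since $T-H=sT+O(1)$ and these variables are dominated by
Poisson variables with mean $1$. Hence $\E_pZ'\ge c\nu^HT^{-3/2}$.

Fix $\gamma\in\Gamma'$, and condition on its being closed. Another member $\gamma'$
can meet $\gamma$ only at equal indices. Cut $\gamma'$ at the indices less than $T$
where it does so. A piece of length $r$ between consecutive cuts is determined by
assigning each of at most $r+\ell\sqrt r$ given unit vectors to one of its $r$
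steps. The conditional mean number of such closed pieces is $1$ when $r=1$, and
its sum over $r\ge2$ is at most
$$\sum_{r=2}^Tq^{r-1}r^{r+\ell\sqrt r}\le n^{-1+o(1)}.$$
The portions of $\gamma'$ up to a given last cut $j$ therefore contribute at most
$(1+n^{-1+o(1)})^T=1+o(1)$. The final piece contributes at most
$$q^{-1}m(\nu)^{T-j}\nu^{H-h(u_j)}\le(1+o(1))q^{-1},$$
because $h(u_j)\le H$ and $m(\nu)=e^{-2n\nu}\Phi(\nu)=1+O(n^{-2})$. So
$\E_p(Z'\mid\gamma\text{ closed})\le2T/q$. For large $n$, the second-moment
inequality gives
$$\P_p(Z'>0)\ge\frac{q\,\E_pZ'}{2T}\ge\nu^Hn^{-2}.$$

Start at the site $(0,1)\in G$, and use a translate of $\Gamma'$ in each of the
hyperplanes $x_1=0,1,\dots,j-1$ in turn, losing one unit of height on moving to the
next. With probability at least $(\nu^Hn^{-2})^j$, we find a point $x$ with
$\|x\|\le j(T+1)$ and $F(x)>j(H-1)$. By stationarity,
$$\P_p\bigl(F(0)>j(H-1)\bigr)\ge
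\frac{(\nu^Hn^{-2})^j}{(2j(T+1)+1)^n}.$$
Letting $j\to\infty$, we obtain
$$\liminf_{k\to\infty}\P_p(F(0)>k)^{1/k}\ge\nu\,(\nu n^{-2})^{1/(H-1)}.$$
The right side is $(1-o(1))\nu$, since $H/\log n\to\infty$.
\end{proof}

\end{document}
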